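\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\htop{h_{\rm top}}
\def\hmin{h_{\rm min}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The entropy forced by a rotation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Llibre and MacKay, a homeomorphism of the 2-torus isotopic to the identity has positive topological entropy as soon as its rotation set has interior. We find how much entropy is forced. Let $K$ be a convex set of area $|K|$, and let $q$ be the second smallest denominator of a rational point of $K$. Up to multiplicative constants and an arbitrarily small dilation of $K$, the least entropy of a homeomorphism whose rotation set contains $K$ is
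$\max_{T\ge q}T^{-1}\log (T^3|K|)$.
The lower bound holds for all homeomorphisms, and it is matched by $C^\infty$ diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History.}

A continuous circle map of degree one has an interval of rotation numbers, and its entropy is positive when this interval is not a point. Alsed\`a, Llibre, Ma\~nosas and Misiurewicz \cite{ALMM88} computed the least entropy compatible with a rotation interval $[a,b]$. It is $\log z$, where $z>1$ solves
$$\sum_{a<p/q<b} z^{-q}=\frac12 ,$$
the sum being over pairs of integers with $q\geq 1$. So the answer depends on the position of the interval among the rationals, and not only on its length.

Homeomorphisms of $\TT^2=\RR^2/\ZZ^2$ whose rotation set has interior play the role of these maps in dimension two. This paper deals with the same minimization problem for them.

\subsection{Definitions.}

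All homeomorphisms of $\TT^2$ below are isotopic to the identity. If $\tilde f$ is a lift of $f$ to $\RR^2$, the {\bf rotation set} $\rho(\tilde f)$ consists of all limits of sequences $(\tilde f^{n_i}(x_i)-x_i)/n_i$ with $x_i\in\RR^2$ and $n_i\to\infty$.

A {\bf convex body} is a compact convex set $K\subset\RR^2$ with non-empty interior. We write $|K|$ for its area, and $sK$ for its image under the homothety of ratio $s$ \emph{centered at the centroid of $K$}. The {\bf denominator} of a rational point $v$ is the least integer $q\ge1$ with $qv\in\ZZ^2$. We let $q(K)$ be the least integer $n$ such that $K$ contains two distinct rational points of denominator at most $n$.

\subsection{Classical results that we use.}

\begin{itemize}
\item The rotation set is compact and convex (Misiurewicz and Ziemian \cite{MZ89}).

\item A rational point of $\inte\rho(\tilde f)$ with denominator $q$ is the rotation vector of a periodic orbit of least period $q$ (Franks \cite{F89}).

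\item Relative to a finite invariant set, $f$ is isotopic to a homeomorphism that is periodic, reducible or pseudo-Anosov (Thurston, see \cite{FLP79}). In the last case $\htop(f)\ge\log\lambda$, where $\lambda$ is the dilatation (see \cite{Ha85,LM91,Bo94}).

\item A $C^1$ diffeomorphism of $\TT^2$ satisfies $\htop(f)\le 2\lim\frac1n\log\sup\|Df^n\|$ (see \cite{KH95}).

\item Minkowski's theorems on successive minima, Pick's formula, and Khinchin's flatness theorem (see \cite{Ba02,Ca59}). The last one says that a convex subset of $\RR^d$ has a lattice point in its interior if every non-zero integer linear form varies on it by more than a constant depending only on $d$.
\end{itemize}

\subsection{What is known about the rotation set and the entropy.}

Llibre and MacKay \cite{LM91} proved that $\inte\rho(\tilde f)\ne\emptyset$ implies $\htop(f)>0$. Another proof, by forcing theory, is due to Le Calvez and Tal \cite{LT18}. Enrich, Guelman, Larcanch\'e and Liousse \cite{EGLL07} obtained a converse for transitive irreducible $C^{1+\alpha}$ diffeomorphisms.

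The quantitative problem was taken up by Kwapisz \cite{Kw93,Kw95}, who bounded the entropy from below in terms of the two-dimensional size of the rotation set. This is the closest earlier work. In the annulus, Passeggi, Potrie and Sambarino \cite{PPS18} showed that an attractor can have a large rotation interval and arbitrarily small entropy. As far as we know, the order of magnitude of the entropy forced by a general convex body has not been determined.

\subsection{Question, statements and remarks.}

For a convex body $K$, set
$$\hmin(K)=\inf\{\htop(f):\ \rho(\tilde f)\supset K \text{ for some lift }\tilde f\},$$
the infimum being taken over homeomorphisms. How large is $\hmin(K)$? The answer is given by the function
$$
\Phi(K)=\max_{T\ge q(K)}\frac{\log (T^3|K|)}{T}=
\begin{cases}
\dfrac3e\,|K|^{1/3} & \text{if } q(K)^3|K|\le e^3,\\[3mm]
\dfrac{\log (q(K)^3|K|)}{q(K)} & \text{otherwise.}
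\end{cases}
$$

\begin{thm}\label{main}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that every convex body $K$ satisfies
$$C_\varepsilon^{-1}\,\Phi\big((1-\varepsilon)K\big)\ \le\ \hmin(K)\ \le\ C_\varepsilon\,\Phi\big((1+\varepsilon)K\big).$$
The upper bound is achieved by a $C^\infty$ diffeomorphism.
\end{thm}

For large rotation sets we also obtain the exact leading coefficient.

\begin{thm}\label{large}
There is an absolute constant $C$ with the following property. If $\rho(\tilde f)$ has interior and $\frac12\rho(\tilde f)$ contains a point of $\ZZ^2$, then
$$\htop(f)\ \ge\ \log|\rho(\tilde f)|-C .$$
This is optimal up to the value of $C$.
\end{thm}

Theorem \ref{main} settles in particular what the area of the rotation set says about the entropy.

\begin{cor}\label{area}
Let $\Psi(A)=\min\{A^{1/3},\log(2+A)\}$. There are absolute constants $c,C>0$ for which the following holds.
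\begin{enumerate}
\item Every convex body $K$ lies in the rotation set of a $C^\infty$ diffeomorphism of entropy at most $C\,\Psi(|K|)$.
\item If $\rho(\tilde f)$ has interior and $\frac12\rho(\tilde f)$ contains two points of $\ZZ^2$, then $\htop(f)\ge c\,\Psi(|\rho(\tilde f)|)$.
\item There are $C^\infty$ diffeomorphisms with arbitrarily small entropy whose rotation sets have arbitrarily large area.
\end{enumerate}
\end{cor}

\begin{rem}
The two sides in Theorem \ref{main} are comparable whenever $q((1-\varepsilon)K)$ and $q((1+\varepsilon)K)$ are. This is the case for all bodies that are symmetric about the origin, and in the following examples, where $r\to0$ (see Section 5).
\begin{center}
\begin{tabular}{l|l}
$K$ & order of $\hmin(K)$\\ \hline
disc of radius $r$ centered at $0$ & $r\log(1/r)$\\
disc of radius $r$ with badly approximable center & $r^{2/3}$\\
$[-r,r]\times[-1,1]$ & $r^{1/3}$\\
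$[r,2r]\times[-1,1]$ & $r\log(1/r)$
\end{tabular}
\end{center}
Thus no estimate that depends only on the shape and the size of the rotation set can be sharp in general. We make no claim for $\varepsilon=0$, and we do not compute $\hmin$ exactly.
\end{rem}

Section 2 collects facts on rational points of convex sets. The theorems are proved in Section 3, apart from the main construction, which is carried out in Section 4. Section 5 contains the examples and the proof of Corollary \ref{area}.

The lower bound starts, as in \cite{LM91}, from a pseudo-Anosov map. We then compare the number of its periodic points with the size of a Markov partition, in the spirit of Penner's bound on dilatations \cite{Pe91}. For the upper bound we build flows on $\TT^3$. The idea of viewing a rotation set as a section of a cone in $\RR^3$ comes from Fried \cite{Fr82} and Kwapisz \cite{Kw02}; see also \cite{BCL17}.

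\section{Integer forms and rational points}

The letters $c$ and $C$ denote positive constants, which may change from line to line. They are absolute, except that they may depend on $\varepsilon$ when $\varepsilon$ is present. We write $a\asymp b$ for $ca\le b\le Ca$.

Let $t$ be the third coordinate of $\RR^3$, and identify $\RR^2$ with the plane $\{t=1\}$. If $t(\xi)>0$, we call $t(\xi)$ the \emph{period} of $\xi$ and $[\xi]=\xi/t(\xi)$ its \emph{direction}. A rational point is the direction of a unique primitive vector of $\ZZ^3$, and its denominator is the period of this vector. For $A\subset\RR^2$ we put
$$\CC(A,T)=\{\xi:\ 0<t(\xi)\le T,\ [\xi]\in A\}.$$
An \emph{integer form} is a linear form on $\RR^3$ with integer coefficients. We also view it as an affine function on $\RR^2$.

\subsection{The minimal form of an ellipse.}

For every convex body $K$ there is a solid ellipse $E$, centered at the centroid, with $E\subset K\subset3E$. Indeed, with the centroid as origin we have $-K\subset 2K$, and John's theorem applies to $K\cap(-K)$.

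When an ellipse $E$ with center $o$ is given, \emph{lengths, discs and gradients refer to the Euclidean structure in which $E$ is the unit disc}. Areas remain the usual ones. The norm of a linear form $l$ is
$$\|l\|=\max_E|l|=|l(o)|+|\nabla l| .$$
We fix a non-zero integer form $k$ of least norm, call it the {\bf minimal form} of $E$, and set $w=\|k\|$. The form $k$ is primitive. If it is not a multiple of $t$, we put
$$H=\ker k,\qquad \Lambda=H\cap\ZZ^3,\qquad \ell=H\cap\RR^2,$$
and we normalize areas and determinants in $H$ so that $\Lambda$ has covolume one.

\begin{lem}\label{forms}\
\begin{enumerate}
\item There are independent integer forms $k_1=k,k_2,k_3$, of norms $w=w_1\le w_2\le w_3$, such that $w_1w_2w_3\asymp|E|$ and $t=\sum c_ik_i/w_i$ with $|c_i|\le C$.
\item For $R\ge1$, every disc of radius $1/R$ centered in $RE$ contains a rational point of denominator at most $CR^2/w$.
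\item If $I\subset\ell$ is a segment of length $s$, then $\CC(I,T)$ has area $sT^2|E|/(2\pi|\nabla k|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(e_1,e_2)$ be an orthonormal basis of $\ker t$. The basis $(o,e_1,e_2)$ of $\RR^3$ has determinant $\pm|E|/\pi$.

(1) In the dual coordinates, $\|\cdot\|$ is a fixed norm, $t=(1,0,0)$, and the integer forms make up a lattice of covolume $|E|/\pi$. Minkowski's second theorem gives the $k_i$. The matrix with rows $k_i/w_i$ has bounded entries, and its determinant is at least $|E|/(\pi w_1w_2w_3)\ge c$ in absolute value. So its inverse is bounded.

(2) If $D$ is such a disc, then $\|l\|\le 2R^2\max_D|l|$ for every form $l$. Hence every non-zero integer form varies by at least $Tw/(2R^2)$ on $\CC(D,T)$. Apply the flatness theorem.

(3) Take $e_1$ parallel to $\ell$, and replace $o$ by a point $o'$ of $\ell$. Since $k$ is primitive and $|k(e_2)|=|\nabla k|$, the pair $(o',e_1)$ has determinant $\pm|E|/(\pi|\nabla k|)$ in $H$.
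\end{proof}

\subsection{Counting rational points.}

\begin{lem}\label{primitive}
Let $A$ be a convex body. Suppose that $\CC(A,T)$ contains exactly $M$ lattice points, not all on one line through $0$. Then $A$ contains at least $M/2$ rational points with denominator in $(T,2T]$.
\end{lem}

\begin{proof}
Choose a primitive $b\in\CC(A,T)$ such that at most $M/2$ of the lattice points are multiples of $b$. Let $r\ne b$ be a primitive vector of $\CC(A,T)$. Among the other primitive vectors of $\CC(A,T)$ in the closed plane sector spanned by $b$ and $r$, let $r'$ be the one whose direction is nearest to $[r]$.

The triangle $0rr'$ contains no lattice point except its vertices, so $(r,r')$ is a basis of the lattice of its plane. Also $t(r+r')>T$, by the choice of $r'$. Therefore the vectors $r'+ir$, for $1\le i\le T/t(r)$, are primitive and have period in $(T,2T]$. They are as many as the multiples of $r$ in $\CC(A,T)$. They lie in the open sector between $r'$ and $r$, and these sectors are disjoint for distinct $r$.
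\end{proof}

\begin{lem}\label{count}
Let $E\subset K\subset 3E$ be as above, and let $0<\varepsilon\le1$. For every $T\ge q(K)$, the body $K_1=(1+\varepsilon/3)K$ contains at least $c\,T^2|K|/w$ rational points with denominator in $(T,CT]$.
\end{lem}

\begin{proof}
We use the following remark. Let $b_1,\dots,b_d$ be independent vectors of a $d$-dimensional lattice of covolume one, and let $B$ be a bounded measurable set. By averaging, some translate $B+y$ contains at least ${\rm vol}(B)$ lattice points, and $y$ can be taken in $\sum[0,1]b_i$.

Suppose first that $T\ge1/(3w)$. By Lemma \ref{forms}(2), $\CC(K,CT)$ contains three independent lattice vectors. Take $B=\CC(K,T)$, which has volume $T^3|K|/3\ge T^2|K|/(9w)$.

Suppose now that $T<1/(3w)$. Since $T\ge q(K)$, there are two independent lattice vectors $b_1,b_2\in\CC(K,T)$. They satisfy $|k(b_i)|\le3wT<1$, so they belong to $\Lambda$. The body $K_1$ contains the disc of radius $\varepsilon/3$ around $[b_1]$. Take $B=\CC(K_1,T)\cap H$. By Lemma \ref{forms}(3), its area is at least $c\,T^2|K|/w$.

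In both cases the remark gives $T'\in[T,CT]$ such that $\CC(K_1,T')$ contains at least $c\,T^2|K|/w$ lattice points, not all on one line through $0$. Lemma \ref{primitive} concludes.
\end{proof}

\section{Proof of Theorems 1 and 2}

\subsection{A pseudo-Anosov map with few marked points.}

\begin{prop}\label{pA}
Let $E\subset K\subset3E$ and $0<\varepsilon\le 1$, and suppose that $\rho(\tilde f)\supset(1+\varepsilon)K$. Then there is a homeomorphism $\varphi$, pseudo-Anosov relative to a set of $n\le C/w$ points and with dilatation $\lambda$, such that $\log\lambda\le\htop(f)$ and $(1+\varepsilon/3)K\subset\inte\rho(\tilde\varphi)$.
\end{prop}

\begin{proof}
Take an $\varepsilon/10$-dense subset of $(1+2\varepsilon/3)K$ with at most $C$ elements. Within distance $\varepsilon/10$ of each element, Lemma \ref{forms}(2) gives a rational point of denominator at most $C/w$. These rational points lie in $\inte\rho(\tilde f)$. Comparing support functions, we see that the interior of their convex hull contains $(1+\varepsilon/3)K$.

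For each of the distinct points so obtained, choose one periodic orbit by Franks' theorem. The union $P$ of these orbits has $n\le C/w$ points. Let $\varphi$ be the Thurston representative of $f$ relative to $P$, and let $\tilde\varphi$ be the lift that agrees with $\tilde f$ over $P$. By convexity, $\inte\rho(\tilde\varphi)$ contains $(1+\varepsilon/3)K$.

We check, following \cite{LM91}, that $\varphi$ is pseudo-Anosov. If it were periodic, its rotation set would be a point. If it had a reducing curve that is essential in $\TT^2$, its rotation set would lie in a line. In the remaining reducible case, an outermost reducing curve bounds a disc $D$ with at least two points of $P$. Let $m$ be the least period of $D$. The discs $\varphi^i(D)$, $0\le i<m$, are disjoint, and all points of $D$ have the same rotation vector $p/m$, with $p\in\ZZ^2$. Hence the points of $P$ in these discs belong to a single orbit, with at least $2m$ points. But the period of this orbit is the denominator of $p/m$, which is at most $m$. This is a contradiction.
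\end{proof}

\begin{lem}\label{periodic}
Let $\varphi$ be pseudo-Anosov on $\TT^2$ relative to $n$ points, with dilatation $\lambda$. Then $\varphi$ has at most $8n\lambda$ fixed points, and at most $8n\lambda^{3L}$ periodic points of period at most $L$.
\end{lem}

\begin{proof}
We recall the usual Markov partition (see \cite{FLP79}) in order to count its rectangles. Let $\Sigma$ consist of the marked points and the singularities, and let $p_x$ be the number of stable separatrices at $x\in\Sigma$. We have $\sum(2-p_x)=0$, with $p_x\ge1$ at marked points and $p_x\ge3$ at the others. So $\#\Sigma\le2n$ and $p=\sum p_x\le4n$.

Let $S_0$ be the union of initial segments of all stable separatrices. We give them a common length, such that no free endpoint is on an unstable separatrix. Follow each unstable separatrix until it first meets $S_0$, and call $U$ the union of these segments. Then prolong each segment of $S_0$ until it next meets $U$, and call $S$ the result. From $\varphi(S_0)\subset S_0$ we get $\varphi^{-1}(U)\subset U$, and then $\varphi(S)\subset S$.

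The components of the complement of $S\cup U$ are flat and have only right-angled corners. There are no closed leaves, so by the Gauss--Bonnet formula they are rectangles. They form a Markov partition. There are $2p$ corners at $\Sigma$, and two at the end of each of the $2p$ segments. Hence there are $6p/4\le6n$ rectangles.

Consider the graph whose vertices are the rectangles, with an edge from $R$ to $R'$ for each component of $R\cap\varphi^{-1}(R')$. Its matrix has spectral radius $\lambda=e^h$. The orbit of a periodic point outside $\Sigma$ avoids $S\cup U$. Such a point is therefore coded by a based loop, whose length is the least period and which is not a proper power. Distinct points have distinct codes. So there are at most $2n+6n\lambda$ fixed points.

For the second claim it suffices to show that, at each vertex, the number $N$ of based loops of length at most $L$ that are not proper powers is at most $e^{3hL}$. Each loop is a unique word in the first return loops $\gamma$ at this vertex. Since the series counting all loops converges for $|z|<1/\lambda$, we have
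$$\sum_\gamma e^{-h|\gamma|}\le1 .$$
If at most one first return loop has length at most $L$, then $N\le1$. Otherwise let $a$ be the least length of a first return loop. Then $e^{-ha}+e^{-hL}\le1$, so $ha\ge1-e^{-ha}\ge e^{-hL}$. The words with a given number of letters have total weight at most $1$, a word of length $j$ having weight $e^{-hj}$. Our words have at most $L/a$ letters. Therefore
$$Ne^{-hL}\le L/a\le hL\,e^{hL}\le e^{2hL}.\qedhere$$
\end{proof}

\subsection{The lower bounds.}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
After renaming $(1-\varepsilon)K$ as $K$, it is enough to prove that $\rho(\tilde f)\supset(1+\varepsilon)K$ implies $\htop(f)\ge c\,\Phi(K)$. Take $\varphi$ from Proposition \ref{pA}, and let $T\ge q(K)$.

By Lemma \ref{count} and Franks' theorem, $\varphi$ has at least $c\,T^2|K|/w$ periodic orbits with least period in $(T,CT]$. Counting their points, Lemma \ref{periodic} gives
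$$c\,T^3|K|/w\ \le\ 8n\lambda^{3CT}\ \le\ (C/w)\,\lambda^{3CT}.$$
The factor $w$ cancels. So there is $c_1\in(0,1]$ such that
$$\htop(f)\ge\log\lambda\ge\frac{\log(c_1T^3|K|)}{CT}\qquad\text{for all }T\ge q(K).$$
Replace $T$ by $T/c_1$ and take the maximum over $T\ge q(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $K=\frac12\rho(\tilde f)$ and $E\subset K\subset 3E$. We may assume that $|E|$ is large. Let $m$ be a non-zero integer linear form in the two coordinates of $\RR^2$ for which $W=|\nabla m|$ is least. Then $w\ge\min\{1,W\}$, and $W^2\le C|E|$ by Minkowski's theorem.

Since $K$ contains $E$ and an integer point, at least $\max\{1,W\}$ of the lines $\{m=j\}$, $j\in\ZZ$, meet $K$. Each of them meets $\frac43K$ in a segment of length at least $2/3$. Integer points on these lines are $\pi W/|E|$ apart, and this spacing is small. Hence $\frac43K$ contains at least
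$$c\,|E|\max\{1,W\}/W\ \ge\ c\,|E|/w$$
integer points. Apply Proposition \ref{pA} with $\varepsilon=1$. Each of these integer points is the rotation vector of a fixed point of $\varphi$. By Lemma \ref{periodic}, $c|E|/w\le C\lambda/w$, which proves the inequality. Optimality is shown in Example 1 of Section 5.
\end{proof}

\subsection{The upper bound.}\label{flows}

Let $X$ be a $\ZZ^3$-periodic $C^\infty$ vector field on $\RR^3$ with $t(X)>0$. Following its orbits from $\{t=0\}$ to $\{t=1\}$ defines a lift $\tilde f$ of a $C^\infty$ diffeomorphism $f$ of $\TT^2$, isotopic to the identity. We use two facts about $f$.
\begin{itemize}
\item If $X$ has a closed orbit in $\TT^3$ with homology class $\xi\in\ZZ^3$, then $[\xi]\in\rho(\tilde f)$.
\item Suppose that, along each orbit segment, the derivative of the flow has norm $O(e^{h\Delta t})$, where $\Delta t$ is the increase of $t$. Then $\htop(f)\le2h$. The implied constant may depend on $X$.
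\end{itemize}

There are two constructions, according to whether or not the minimal form vanishes near $K$.

\begin{prop}\label{oneside}
Let $E$ be an ellipse, $0<\gamma\le1$, and let $K\subset E$ be a convex body on which $k\ge\gamma w$. Then there is a $C^\infty$ diffeomorphism $f$ with $\rho(\tilde f)\supset K$ and
$$\htop(f)\le C_\gamma\,w\log(2+|E|/w^3).$$
\end{prop}

\begin{proof}
With the notation of Lemma \ref{forms}(1), define on the half-space $\{k>0\}$
$$y=\Big(\frac{w\,k_2}{w_2\,k},\frac{w\,k_3}{w_3\,k}\Big),\qquad \tau=\frac{w\,t}{k}.$$
We give the $y$-plane its standard Euclidean structure. Then $\tau$ is an affine function of $y$ with bounded coefficients. On $K$ we have $|y|\le2/\gamma$ and $\tau\ge1$. Choose orthonormal linear coordinates $(\eta_1,\eta_2)$ on the $y$-plane such that $\tau$ depends only on $\eta_1$. Let $J$ be the range of $\eta_1$ on $K$, and let $J_s$ be its closed $s$-neighborhood. There is an absolute $\theta\in(0,1]$ such that $\tau\ge1/2$ whenever $\eta_1\in J_{3\theta}$.

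Fix smooth 1-periodic functions $\beta_1,\beta_2\ge0$ of mean one, with disjoint supports that avoid $\ZZ$, such that $\beta_1\le1+\gamma\theta/8$ and $\beta_2\le C_\gamma$. Let $M$ be large in terms of $\gamma$, and put $\sigma=w/(Mw_3)\le1/M$.

If $l=b_2k_2+b_3k_3$, then $\sigma l/k$ is the linear function of $y$ with coefficients $b_jw_j/(Mw_3)$. So there are integer combinations $l_1,l_2$ of $k_2,k_3$ such that the coefficients of $\eta_i'=\sigma l_i/k$ are within $1/M$ of those of $\eta_i$. Choose integers $a$, $A_1$, $A_2$ with
$$J_\theta\subset[\sigma(a-A_1),\sigma(a+A_1)]\subset J_{2\theta},\qquad 3/\gamma\le\sigma A_2\le4/\gamma .$$
Note that $\sigma A_1\le4/\gamma$. The integer forms $x_1=l_1-ak$, $x_2=l_2$ and $s=k$ are independent. For $M$ large, $K$ lies in the cone $\{|x_1|\le A_1s,\ |x_2|\le A_2s\}$. Define $X$ by
\begin{equation}\label{shears}
\dot x_1=A_1\beta_1(s)\cos2\pi x_2,\qquad \dot x_2=A_2\beta_2(s)\cos2\pi x_1,\qquad \dot s=1 .
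\end{equation}
At every point, $\eta_1'(X)\in J_{5\theta/2}$ and $|\eta_2'(X)|\le C_\gamma$. For $M$ large this gives $\eta_1(X)\in J_{3\theta}$, and hence $t(X)\ge1/(2w)$.

The four orbits starting at $s=0$, $(x_1,x_2)\in\{0,\frac12\}^2$ move by $(\pm A_1,\pm A_2,1)$ in each unit of time. They are closed in $\TT^3$, and their classes span the cone above. So $\rho(\tilde f)\supset K$.

In one unit of time, the flow is a composition of two shears, whose derivative has norm at most $(1+2\pi A_1)(1+2\pi A_2)$. In the same time $t$ increases by at least $1/(2w)$. Finally, $A_i\le C_\gamma w_3/w\le C_\gamma|E|/w^3$ by Lemma \ref{forms}(1).
\end{proof}

The second construction is the subject of Section 4.

\begin{prop}\label{twosides}
There is an absolute constant $\delta\in(0,1/2]$ with the following property. Let $E$ be an ellipse whose minimal form vanishes at some point of $\delta E$. Then there are a number $Q\ge|E|^{-1/3}$ and a $C^\infty$ diffeomorphism $f$ such that:
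\begin{enumerate}
\item $\rho(\tilde f)\supset\delta E$;
\item $\htop(f)\le C\log(2Q^3|E|)/Q$;
\item every segment of length $s$ in $\ell\cap E$ contains a rational point of denominator at most $CQ/s$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Choose an ellipse $E$, centered at the centroid of $K$, with $\frac\delta6E\subset K\subset\frac\delta2E$. Put $r=\varepsilon\delta/12$. For every $s>0$, the $r$-neighborhood of $sK$ lies in $(s+\varepsilon/2)K$.

Suppose first that $k$ has no zero on $(1+\varepsilon/2)K$. We may assume that it is positive there. For $v\in K$ we have $k(v)\ge r|\nabla k|$ and $w\le k(v)+2|\nabla k|$, so $k(v)\ge cw$. Proposition \ref{oneside} gives $f$ with $\rho(\tilde f)\supset K$ and $\htop(f)\le Cw\log(2+|E|/w^3)$. By Lemma \ref{forms}, $q(K)\le C/w$ and $|K|\asymp|E|\ge cw^3$. Taking $T=C/w$, with $C$ large, in the definition of $\Phi$, we get $\htop(f)\le C\,\Phi((1+\varepsilon)K)$.

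Suppose now that $k$ has a zero in $(1+\varepsilon/2)K\subset\delta E$. Proposition \ref{twosides} gives $Q$ and $f$, and $\rho(\tilde f)\supset K$. The line $\ell$ meets $(1+\varepsilon)K$ in a segment of length at least $2r$, so $q((1+\varepsilon)K)\le CQ$ by (3). Taking $T=CQ$, with $C$ large, we get from (2) that $\htop(f)\le C\,\Phi((1+\varepsilon)K)$.
\end{proof}

\begin{rem}
Apply the upper bound to $(1+\varepsilon/3)K$ and then use Proposition \ref{pA}, both with $\varepsilon/3$ in place of $\varepsilon$. This shows that the upper bound is also achieved by a pseudo-Anosov map relative to a finite set. So assuming transitivity would not improve the lower bound.
\end{rem}

\section{Proof of Proposition \ref{twosides}}

The level sets of $k$ foliate $\TT^3$ by tori. We let the orbits follow a linear flow in each of these tori, with a direction that moves along $\ell$ as the level varies. To this we add a transverse motion, which carries one closed orbit up through all the levels and another one down. The difficulty is to make these two orbits fast while creating little entropy. The directions to be visited are recorded by the following object.

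\medskip
\noindent{\bf Definition.} A {\bf chain} is a sequence $v_0,\dots,v_N$, with $N\ge1$, of primitive vectors of $\Lambda$ with periods $q_j=t(v_j)>0$, such that for each $j<N$:
\begin{itemize}
\item $D_j=|\det(v_j,v_{j+1})|$ is not zero;
\item some non-zero $l_j$ in the dual lattice $\Lambda^*$ has $|l_j(v_j)|\le1$ and $|l_j(v_{j+1})|\le1$;
\item $q_j/3\le q_{j+1}\le3q_j$.
\end{itemize}
Its {\bf length} is $\sum q_j$, and its {\bf cost} is $\max_j\log(2+D_j)/q_j$.

\medskip
Let $\nu$ be the vector orthogonal to $\ell$ with $t(\nu)=0$ and $k(\nu)=1$. Its length is $1/|\nabla k|\ge1/w$.

\subsection{The flow along a chain.}

\begin{lem}\label{chainflow}
Given a chain of length $n$ and cost $h$, there is a $C^\infty$ diffeomorphism $f$ with $\htop(f)\le Ch$ whose rotation set contains all the $[v_j]$ and two points
$$\omega_++\nu/n_+,\qquad\omega_--\nu/n_- ,$$
where $0<n_\pm\le Cn$ and $\omega_\pm$ lie in the convex hull of the $[v_j]$.
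\end{lem}

\begin{proof}
Run through the chain forwards and then backwards. This gives a sequence $(v_j)_{j\in\ZZ}$ of period $J=2N$ with the same three properties, and with $\log(2+D_j)\le3hq_j$. Put $m_j=\det(v_j,\cdot)\in\Lambda^*$. When $D_j=1$ we take $l_j=m_j$. When $D_j\ge2$ the form $l_j$ is not a multiple of $m_j$, so $l_j(v_j)=\pm1$. Elements of $\Lambda^*$ also define maps $H/\Lambda\to\RR/\ZZ$.

All cut-off functions below are integer translates of fixed ones. Let $v\colon\RR\to H$ be smooth, equal to $v_j$ on $[j-0.4,j+0.4]$, and a convex combination of $v_j$ and $v_{j+1}$ on $[j+0.4,j+0.6]$.

\smallskip
\emph{Step 1: two curves.} Choose $e\in\ZZ^3$ with $k(e)=1$, and put $z_0=e-\nu\in H$. We construct curves $R,L\colon\RR\to H/\Lambda$ with
$$R'=\sigma_+v,\qquad L'=-\sigma_-v,\qquad \sigma_\pm(x)=\frac1{20}+\sum_js_j^\pm\,\psi(x-j).$$
Here $\psi\ge0$ is smooth, has integral one and is supported in $[-0.1,0.1]$. The $J$-periodic sequences $s_j^\pm\in[0,1)$ are to be chosen. Whatever the choice, the difference $\Gamma=R-L$ changes by $\Delta_j=\frac1{10}\int_{j+0.1}^{j+0.9}v$ over $[j+0.1,j+0.9]$.

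First choose points $\Gamma_j\in H/\Lambda$, $J$-periodic in $j$, such that modulo 1
$$m_j(\Gamma_j)=\tfrac12,\qquad m_{j+1}(\Gamma_j+\Delta_j)=\tfrac12,\qquad l_j(\Gamma_j)\in[\tfrac14,\tfrac34].$$
This is possible. The set $\{m_j=\frac12\}$ is a single circle of direction $v_j$, and the second condition selects $D_j$ equally spaced points on it. If $D_j=1$, the third condition follows from the first. If $D_j\ge2$, it holds at one of these points, because $l_j(v_j)=\pm1$.

Next choose the $s_j^+$ so that $R(x+J)=R(x)+z_0$. This can be done because $v_0$ and $v_1$ belong to $\Lambda$ and span $H$.

Finally, choose $L(0.1)$ and the $s_j^-$ so that $\Gamma(j+0.1)=\Gamma_j$ for all $j$. This can be done because $\Gamma_{j-1}+\Delta_{j-1}$ and $\Gamma_j$ both lie on the circle $\{m_j=\frac12\}$. Then $\Gamma$ is $J$-periodic, so $L(x+J)=L(x)+z_0$.

Call $m_j$ \emph{active} on $[j-0.2,j+0.2]$, and $l_j$ active on $[j+0.1,j+0.9]$. On the first interval $m_j(\Gamma)$ is constant. On the second, $l_j(\Gamma)$ varies by at most $0.08$. So, if $m$ is active at $x$, then
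\begin{equation}\label{active}
|m(v(x))|\le1\qquad\text{and}\qquad{\rm dist}\big(m(\Gamma(x)),\ZZ\big)>0.1 .
\end{equation}

\smallskip
\emph{Step 2: the vector field.} Let $b\colon\RR/\ZZ\to[0,1]$ be smooth and supported in $[-0.1,0.1]$, with $b(0)=1$. For $m\in\Lambda^*$ put
$$g_m(x,z)=\frac{b\big(m(z-R(x))\big)}{\sigma_+(x)}-\frac{b\big(m(z-L(x))\big)}{\sigma_-(x)} .$$
Let $g(x,z)$ be the combination of the $g_{m_j}$ and $g_{l_j}$ given by a partition of unity in $x$ supported in the intervals of activity. Then $|g|\le20$ and $g(x+J,z+z_0)=g(x,z)$. On $\RR\times H$ consider the system
$$\dot x=g(x,z),\qquad\dot z=v(x).$$
We transport it to $\RR^3$ by the map $(x,z)\mapsto z+(x/J)\nu$. The resulting field $X$ is invariant under translation by $\Lambda$ and by $e$, hence by $\ZZ^3$. Also $t(X)=t(v(x))>0$. Let $f$ be the associated diffeomorphism, as in \S\ref{flows}.

By \eqref{active}, $g(x,R(x))=1/\sigma_+(x)$ and $g(x,L(x))=-1/\sigma_-(x)$. So the graphs of $R$ and $L$ are closed orbits, of classes $\pm\nu+\int_0^J\sigma_\pm v$. Their periods $n_\pm=\int_0^J\sigma_\pm\,t(v)$ are at most $Cn$, and their directions have the required form. Moreover $g$ vanishes on the circle $\{x=j,\ m_j(z-R(j))=\frac14\}$, which is therefore a closed orbit of class $v_j$.

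\smallskip
\emph{Step 3: the entropy.} Define norms on $H$ by
$$|\zeta|_j=|m_j(\zeta)|+|t(\zeta)|/q_j,\qquad \|\alpha v_j+\beta v_{j+1}\|_j=|\alpha|+|\beta| .$$
For $\zeta=\alpha v_j+\beta v_{j+1}$ we have $|m_j(\zeta)|=D_j|\beta|$, $|m_{j+1}(\zeta)|=D_j|\alpha|$ and $t(\zeta)=\alpha q_j+\beta q_{j+1}$. Hence
\begin{equation}\label{norms}
\tfrac14\|\zeta\|_j\le|\zeta|_i\le(3+D_j)\|\zeta\|_j\quad(i=j,j+1),\qquad |l_j(\zeta)|\le\|\zeta\|_j .
\end{equation}
By \eqref{active}, $|\partial_xg|\le C$. Also $|\partial_zg\cdot\zeta|\le C\max|m(\zeta)|$, the maximum being over the active forms. We distinguish two kinds of regions.
\begin{itemize}
\item In $A_j=\{|x-j|\le0.4\}$, the function $v$ is constant, and the active forms are among $m_j$, $l_{j-1}$, $l_j$. By \eqref{norms}, the derivative of the field is bounded by $C$ for the norm $|\delta x|+|\delta z|_j$.
\item In $B_j=\{0.2\le x-j\le0.8\}$, we have $g=g_{l_j}$ and $\|v'\|_j\le C$. The derivative of the field is bounded by $C$ for the norm $|\delta x|+\|\delta z\|_j$.
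\end{itemize}
Follow a tangent vector along an orbit. Use the norm of one region until the orbit reaches its boundary, and then pass to the adjacent region. The regions overlap by $0.2$ and $|\dot x|\le20$, so each stay other than the first and the last takes a time $\tau\ge1/100$.

Consider such a stay in $A_j$ or $B_j$, and put $D=\max\{D_{j-1},D_j\}$. Including the change of norm at its end, the logarithm of the norm of the vector increases by at most
$$C\tau+\log\big(4(3+D)\big)\le C\tau\log(2+D)\le C\tau hq_j .$$
Meanwhile $t$ increases by at least $\tau q_j/3$. So the derivative of the flow is $O(e^{Ch\Delta t})$, and $\htop(f)\le Ch$.
\end{proof}

\subsection{Short chains of small cost.}

A cheap chain cannot contain a vector of small period. The next lemma shows how to step over one.

\begin{lem}\label{jump}
Let $Q>0$, and let $d\ge1$ be an integer. Let $r,v^-,v^+\in\Lambda$ satisfy $0<t(r)\le Q$, $\det(r,v^\pm)=\pm1$ and $t(v^\pm)\in(Q,2Q]$. Then there is a chain from $v^-$ to $v^+$, with directions between $[v^-]$ and $[v^+]$, such that
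$$\text{cost}\le\frac{C\log(2d)}{Q},\qquad\text{length}\le C\Big(Q+\frac{Q^2}{d\,t(r)}\Big).$$
\end{lem}

\begin{proof}
Define the \emph{level} of an integer $i\ge0$ as $\lfloor i\,t(r)/Q\rfloor$. If $i$ has level $j$, then $v^\pm+ir$ have periods in $((j+1)Q,(j+3)Q]$.

Start from $i_0=0$. If $i_a$ has level $j$ and $2^jd\,t(r)\le Q$, put $i_{a+1}=i_a+2^jd$. Otherwise stop, and write $i_*$ for $i_a$. The chain is
$$v^-+i_0r,\ \dots,\ v^-+i_*r,\quad v^++i_*r,\ \dots,\ v^++i_0r .$$
The form $\det(r,\cdot)$ equals $\pm1$ on all its terms, and consecutive periods are within a factor 2.

A step made at level $j$ has determinant $2^jd$ in absolute value. The sum of the two middle terms is $Dr$, where $D$ is the absolute value of their determinant. If $i_*$ has level $j$, then
$$D\le2(j+3)Q/t(r)\le2(j+3)2^jd .$$
In both cases $\log(2+|\det|)\le C(j+1)\log(2d)$, which bounds the cost.

At most $2Q/(2^jd\,t(r))$ steps are made at level $j$, and $\sum(j+3)2^{-j}<\infty$. Together with the comparability of consecutive periods, this bounds the length.
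\end{proof}

From now on we assume that $\ell$ meets $\frac12E$, so that $|\nabla k|\asymp w$. Let $I$ be the orthogonal projection of $E$ on $\ell$. It is a segment of length 2. We call its midpoint $o'$, and write $sI$ for its dilates about $o'$. Put
$$\beta=\text{area of }\CC(I,1),\qquad u=\min_{m\in\Lambda^*\setminus\{0\}}\ \max_I|m| .$$
We claim that
\begin{equation}\label{betau}
\beta\asymp|E|/w\qquad\text{and}\qquad u\ge w/2 .
\end{equation}
The first relation is Lemma \ref{forms}(3). For the second, extend a minimizing $m$ to an integer form, and add a multiple of $k$ so that $|m(\nu)|\le1/2$. Then $w\le\|m\|\le u+w/2$.

If $I'\subset2I$ is a segment of length $s$, then $\max_{I'}|m|\ge c\,su$ for all non-zero $m\in\Lambda^*$. By the flatness theorem in $H$,
\begin{equation}\label{flat}
I'\text{ contains a rational point of denominator at most }C/(su).
\end{equation}
Fix $Q_0=C/u$ such that each component of $2I\setminus I$ contains two rational points of denominator at most $Q_0$. Define
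$$Q=\max\{Q_0,|E|^{-1/3}\},\qquad d=\lceil Q^3|E|\rceil .$$
By \eqref{betau},
\begin{equation}\label{budget}
Q_0\le C/w\qquad\text{and}\qquad\beta Q^3/d\le C/w .
\end{equation}

\begin{lem}\label{chain}
There is a chain of length at most $C/w$ and cost at most $C\log(2d)/Q$ whose directions lie in $8I$ and have $\frac12I$ in their convex hull.
\end{lem}

\begin{proof}
Note that $Q=Q_0$ if $d>1$.

\smallskip
\emph{Case 1: $d=1$ or $\beta<2u^2$.} In both situations \eqref{budget} gives $\beta Q^3\le C/w$.

Take four rational points as in the choice of $Q_0$, and let $I''\subset2I$ be their convex hull. List the primitive vectors of $\CC(I'',2Q)$ in the order of their directions. As in a Farey sequence, two consecutive vectors form a basis of $\Lambda$, and the sum of their periods exceeds $2Q$.

Call a vector \emph{short} if its period is at most $Q$. No two short vectors are consecutive. Delete the first and the last vector, which are short. For every other short vector $r$, replace $r$ and its two neighbors by the chain of Lemma \ref{jump}, taken with $d=1$. We obtain a chain of cost at most $C/Q$. Its directions lie in $2I$, and their convex hull contains $I$.

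The set $\CC(I'',2Q)$ contains two independent lattice vectors, so by Pick's formula the number $M$ of its lattice points is at most $C\beta Q^2$. Counting the multiples of short vectors gives $\sum_rQ/t(r)\le M$. Hence the length of the chain is at most
$$CQM\le C\beta Q^3\le C/w .$$

\smallskip
In the two remaining cases, $Q\asymp1/u$ and $\beta\ge2u^2$. Let $m\in\Lambda^*$ satisfy $\max_I|m|=u$. It is primitive.

\smallskip
\emph{Case 2: $m$ has no zero on $2I$.} After a change of sign, $u/3\le m\le u$ on $I$. Consider the lattice points of the line $\{m=1\}$ with direction in $I$. Their periods lie in $[1/u,3/u]$.

Let $I'\subset I$ have length $s$. The line $\{m=1\}$ cuts from the sector over $I'$ a triangle of area between $s\beta/(2u^2)$ and $9s\beta/(2u^2)$. Two consecutive lattice points of this line span with $0$ a triangle of area $1/2$. So there are at most $C\beta/u^2$ of our points, and each of the two outer quarters of $I$ contains the direction of one of them.

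Keep the first point, every $d$-th point after it, and the last one. This is a chain with all $D_j\le d$, so its cost is at most $C\log(2d)/Q$. By \eqref{budget}, its length is at most
$$C(Q+\beta Q^3/d)\le C/w .$$

\smallskip
\emph{Case 3: $m$ vanishes at a point of $2I$.} This point is $[r]$ for a primitive $r\in\Lambda$, and we may assume that $m=\det(r,\cdot)$. The slope $s$ of $m$ along $\ell$ satisfies $u/3\le|s|\le u$. Computing the area of $\CC(I,1)$ in the coordinates $(m,t)$ gives $\beta=|s|/t(r)$. So, with $Q'=1/(2u)$,
$$u/(3\beta)\le t(r)\le u/\beta\le Q' .$$
Hence there are $v^\pm\in\Lambda$ with $m(v^\pm)=\pm1$ and periods in $(Q',2Q']$. We have $u\le\pm m([v^\pm])<2u$. Therefore $[v^-]$ and $[v^+]$ lie in $8I$, and the segment between them contains $I$.

Apply Lemma \ref{jump} with $Q'\asymp Q$ and $d$. The chain has cost at most $C\log(2d)/Q$, and length at most $C(Q+\beta Q^3/d)\le C/w$.
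\end{proof}

\begin{proof}[Proof of Proposition \ref{twosides}]
Suppose that $\ell$ meets $\frac12E$, and apply Lemma \ref{chainflow} to the chain of Lemma \ref{chain}. Property (2) holds because $d\le2Q^3|E|$ and $Q^3|E|\ge1$. Property (3) follows from \eqref{flat}.

The rotation set contains $\frac12I$. It also contains a point on each side of $\ell$ whose projection lies in $8I$ and whose distance to $\ell$ is $|\nu|/n_\pm\ge c$. By convexity, it contains the disc of center $o'$ and radius $c_0$, for some absolute $c_0\in(0,1]$. Put $\delta=c_0/2$. If $\ell$ meets $\delta E$, this disc contains $\delta E$, and (1) holds.
\end{proof}

\section{Examples}

We apply Theorem \ref{main} with $\varepsilon=1/2$, and $r>0$ is small.

\begin{enumerate}[{1)}]

\item \emph{Large squares.} Take $A_1=A_2=L$ in \eqref{shears}, with $(x_1,x_2,s)$ the standard coordinates. The time-one map is a composition of two area-preserving shears. It moves each coordinate by at most $L$, and it has fixed points with rotation vectors $(\pm L,\pm L)$. So its rotation set is $[-L,L]^2$. An ergodic measure has at most one positive Lyapunov exponent, so Ruelle's inequality \cite{Ru78} gives
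$$\htop(f)\le2\log(1+2\pi L)\le\log|\rho(\tilde f)|+C .$$
This shows that Theorem \ref{large} is optimal.

\medskip
\item \emph{Symmetric bodies.} Suppose that $K=-K$. If $v$ is a non-zero rational point of $\frac32K$, then $0$ and $v/3$ lie in $\frac12K$. Hence $q(\frac12K)\le3q(\frac32K)$, and
$$\hmin(K)\asymp\Phi(K).$$
For the Euclidean disc of radius $r$ we have $q=\lceil1/r\rceil$, so $\hmin\asymp r\log(1/r)$. For $[-r,r]\times[-1,1]$ we have $q=1$, so $\hmin\asymp r^{1/3}$.

\medskip
\item \emph{Discs with other centers.} Every Euclidean disc of radius $r/2$ has $q\le C/r$. So a rotation set that contains a disc of radius $r$ forces entropy at least $c\,r\log(1/r)$. By Example 2, this is the best bound in terms of the inradius.

Now let the center $v$ be badly approximable, that is, $|qv-p|\ge\gamma q^{-1/2}$ for some $\gamma>0$ and all $q\ge1$, $p\in\ZZ^2$. Constants may depend on $\gamma$. For each $N$, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le N$ and $|qv-p|\le CN^{-1/2}$. Then $q\ge cN$ and $|v-p/q|\le CN^{-3/2}$. Using the two values $N$ and $2N/c$, with $N\asymp r^{-2/3}$, we get $q(\frac12K)\le Cr^{-2/3}$ for the disc $K$ of center $v$ and radius $r$. Hence $\hmin(K)\asymp r^{2/3}$.

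\medskip
\item \emph{A rectangle beside a rational line.} Let $K=[r,2r]\times[-L,L]$ with $L\ge1$. On $\frac32K$ the first coordinate lies in $(0,3r)$, so all denominators exceed $1/(3r)$. On the other hand, $\frac12K$ contains $(1/n,0)$ and $(1/n,1/n)$ for some integer $n\le1/r$. Therefore
$$\hmin(K)\asymp r\log(L/r).$$
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{area}]
Since $q(K)\ge1$, we have $\Phi(K)\le C\Psi(|K|)$ for every $K$, and $\Phi(K)\asymp\Psi(|K|)$ when $q(K)=1$. With Theorem \ref{main}, this gives (1) and (2). For (3), take $L=r^{-2}$ in Example 4. The area $2/r$ tends to infinity, while the entropy is at most $Cr\log(1/r)$.
\end{proof}

\begin{thebibliography}{ALMM88}

\bibitem[ALMM88]{ALMM88} Ll. Alsed\`a, J. Llibre, F. Ma\~nosas and M. Misiurewicz, Lower bounds of the topological entropy for continuous maps of the circle of degree one, \emph{Nonlinearity} 1 (1988), 463--479.

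\bibitem[Ba02]{Ba02} A. Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics 54, Amer. Math. Soc., 2002.

\bibitem[BCL17]{BCL17} F. B\'eguin, S. Crovisier and F. Le Roux, Projective transformations of rotation sets, arXiv:1711.04020.

\bibitem[Bo94]{Bo94} P. Boyland, Topological methods in surface dynamics, \emph{Topology Appl.} 58 (1994), 223--298.

\bibitem[Ca59]{Ca59} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[EGLL07]{EGLL07} H. Enrich, N. Guelman, A. Larcanch\'e and I. Liousse, Rotation set and entropy, arXiv:0711.4728.

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[F89]{F89} J. Franks, Realizing rotation vectors for torus homeomorphisms, \emph{Trans. Amer. Math. Soc.} 311 (1989), 107--115.

\bibitem[Fr82]{Fr82} D. Fried, The geometry of cross sections to flows, \emph{Topology} 21 (1982), 353--371.

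\bibitem[Ha85]{Ha85} M. Handel, Global shadowing of pseudo-Anosov homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 373--377.

\bibitem[KH95]{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[Kw93]{Kw93} J. Kwapisz, An estimate of entropy for toroidal chaos, \emph{Ergodic Theory Dynam. Systems} 13 (1993), 123--129.

\bibitem[Kw95]{Kw95} J. Kwapisz, \emph{Rotation sets and entropy}, Ph.D. thesis, SUNY at Stony Brook, 1995.

\bibitem[Kw02]{Kw02} J. Kwapisz, A priori degeneracy of one-dimensional rotation sets for periodic point free torus maps, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2865--2895.

\bibitem[LT18]{LT18} P. Le Calvez and F. A. Tal, Forcing theory for transverse trajectories of surface homeomorphisms, \emph{Invent. Math.} 212 (2018), 619--729.

\bibitem[LM91]{LM91} J. Llibre and R. S. MacKay, Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 115--128.

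\bibitem[MZ89]{MZ89} M. Misiurewicz and K. Ziemian, Rotation sets for maps of tori, \emph{J. London Math. Soc.} 40 (1989), 490--506.

\bibitem[PPS18]{PPS18} A. Passeggi, R. Potrie and M. Sambarino, Rotation intervals and entropy on attracting annular continua, \emph{Geom. Topol.} 22 (2018), 2145--2186.

\bibitem[Pe91]{Pe91} R. C. Penner, Bounds on least dilatations, \emph{Proc. Amer. Math. Soc.} 113 (1991), 443--450.

\bibitem[Ru78]{Ru78} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\end{thebibliography}

\end{document}
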